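\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\cc}{\mathbb{C}}
\newcommand{\nn}{\mathbb{N}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\OL}{\mathcal{O}_L}
\newcommand{\Rb}{\overline{R}}
\newcommand{\Sh}{\widehat{S}}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title{Factorizations in finitely generated algebraic semidomains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dani, Gotti, Li, and Paladiya proved that, for algebraic $\alpha$, the semidomain $\nn_0[\alpha]$ has the bounded factorization property if and only if it satisfies the ACCP, and they determined when it has the finite factorization property. We extend both results to all semirings generated by finitely many algebraic numbers, and we compute the ranks of their unit groups. The main tool is a membership theorem with a uniform denominator. For one generator, we show that bounded and finite factorization differ in every degree greater than one, characterize bounded factorization in terms of $\zz[\alpha]^\times$ when the minimal polynomial is simple, and prove that atomicity is equivalent to the ACCP whenever $\nn_0[\alpha]$ has a nontrivial unit.
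\end{abstract}

\maketitle

\section{Introduction}

Since the work of Anderson, Anderson, and Zafrullah~\cite{AAZ90}, much of factorization theory has been organized around the implications
\[
\textbf{FF}\ \Longrightarrow\ \textbf{BF}\ \Longrightarrow\ \textbf{ACCP}\ \Longrightarrow\ \textbf{atomic},
\]
where FF and BF stand for finite and bounded factorization, and ACCP for the ascending chain condition on principal ideals. A finitely generated integral domain is Noetherian, so it has the BF property. By contrast, a semiring generated by one rational number can fail to be atomic~\cite{GKKW26}.

Most of what is known concerns the monogenic semidomains $S_\alpha:=\nn_0[\alpha]$. Their additive monoids were studied in~\cite{CGG20,CG22,CGLY26}, and Chen, Gotti, and Yao~\cite{CGY26} recently began the additive theory for several generators. As for multiplication, Campanini and Facchini~\cite{CF19} treated $\nn_0[x]$. For rational generators, Deng, Gotti, and Zeng~\cite{DGZ26} characterized the FF property and showed that the BF property is equivalent to the ACCP. Gotti, Karumbu, Kim, and Wang~\cite{GKKW26} then observed that all three properties coincide in that class.

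The closest work to ours is that of Dani, Gotti, Li, and Paladiya~\cite{DGLP26}. For every algebraic $\alpha$, they proved that $S_\alpha^\times$ is finitely generated, showed that the BF property is equivalent to the ACCP, and classified the FF property \cite[Theorems~4.5, 6.8, and~6.9]{DGLP26}.

Our aim is to remove the restriction to one generator. Let $S$ be a subsemiring of $\cc$ generated by finitely many algebraic numbers. Call $S$ \emph{contracting} if it embeds in $\rr_{\ge0}$ and some nonzero element is less than $1$ under all such embeddings. To a contracting $S$ we attach an integer $\kappa(S)$. It is the dimension of the solution space of a finite linear system that is read off from the absolute values of the generators; see~\eqref{eq:kernel}.

\begin{maintheorem}
Let $S$ be a semiring generated by finitely many algebraic numbers.
\begin{enumerate}
\item $S$ has the BF property if and only if it satisfies the ACCP.
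\item If $S$ is not contracting then it has the FF property. If $S$ is contracting then $\rank S^\times\le\kappa(S)$, with equality if and only if $S$ has the FF property.
\end{enumerate}
\end{maintheorem}

The rank of $S^\times$ is computed in Theorem~\ref{thm:units}. Finite generation cannot be dropped from part~(1), even inside $\qq$ (Example~\ref{ex:notfg}).

The proofs in~\cite{DGLP26} bound the divisors of an element by comparison with the largest positive conjugate of $\alpha$. With several generators, no positive embedding need dominate the others. We instead describe the complete integral closure $\Sh$ of $S\setminus\{0\}$ by explicit inequalities, and we find a single nonzero $h\in S$ with $h\Sh\subseteq S$ (Theorem~\ref{thm:conductor}). This is in the spirit of the Positivstellens\"atze of P\'olya and of Strassen and Fritz~\cite{Fri21}, except that the multiplier does not depend on the element being tested.

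The method also gives new results for one generator. Theorem~\ref{thm:atomic} shows that atomicity and the BF property are equivalent whenever $S_\alpha^\times$ is nontrivial; in that setting, \cite[Proposition~5.1]{DGLP26} gave a sufficient condition for non-atomicity. Example~\ref{ex:BFnotFF} shows that, unlike in the rational case, BF does not imply FF in any degree $d\ge2$. Theorem~\ref{thm:simple} characterizes the BF property in terms of $\zz[\alpha]^\times$ when the minimal polynomial of $\alpha$ is simple. We end with the questions that we could not settle.

\section{Preliminaries}

\subsection{Atomicity and Factorization}

A \emph{semidomain} $S$ is a subsemiring of a field. We write $S^*$ for the multiplicative monoid $S\setminus\{0\}$ and $S^\times$ for its group of units. Factorization properties refer to $S^*$, and we follow~\cite{GH06} for standard terminology. Thus, $S$ is a \emph{BFS} if, for each $x\in S^*$, there is a bound on the number of nonunits in a product equal to $x$. It is an \emph{FFS} if each $x\in S^*$ has finitely many divisors up to associates~\cite{HK92}. Finitely generated cancellative commutative monoids have the latter property. We call $S$ \emph{Furstenberg} if every nonunit of $S^*$ is divisible by an atom.

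\subsection{Number Fields}

Let $L$ be a number field. If the archimedean place $v$ is given by an embedding $\iota$, put $|z|_v:=|\iota(z)|$. If the finite place $v$ is given by a prime $\mathfrak p$, put $|z|_v:=(N\mathfrak p)^{-\nu_{\mathfrak p}(z)}$. The product formula reads $\sum_vn_v\log|z|_v=0$, where $n_v=2$ for complex $v$ and $n_v=1$ otherwise. We use three classical facts (see~\cite{Cas67} for the last two).
\begin{itemize}
\item A ring between $\OL$ and $L$ contains every $z\in L$ that is integral at all finite places where the ring is integral.
\item (Strong approximation.) For any place $v_0$, the field $L$ is dense in the restricted product of the completions $L_v$ with $v\ne v_0$.
\item If $\Sigma$ is a finite set of places containing the archimedean ones, then the $\Sigma$-units form a finitely generated group, which $u\mapsto(\log|u|_v)_{v\in\Sigma}$ maps onto a full lattice in $H:=\{\xi\in\rr^\Sigma:\sum n_v\xi_v=0\}$.
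\end{itemize}
We also need the finiteness theorem for unit equations.

\begin{theorem}[{\cite[Theorem~1.1]{ESS02}}]\label{thm:ESS}
Let $G$ be a finitely generated subgroup of $\cc^\times$, and let $c_1,\dots,c_n\in\cc^\times$. The equation $c_1u_1+\dots+c_nu_n=1$ has finitely many solutions in $G^n$ with no vanishing nonempty subsum.
\end{theorem}

\subsection{Finitely Generated Algebraic Semidomains}

Throughout, $S=\nn_0[\alpha_0,\dots,\alpha_k]$, where the $\alpha_j$ are nonzero algebraic numbers. We always include the redundant generator $\alpha_0:=2$. Let $M$ be the multiplicative monoid generated by the $\alpha_j$, whose elements we call \emph{monomials}. Set
\[
R:=\zz[M],\qquad L:=\qq(M),\qquad \Rb:=\OL[M],
\]
and fix $f\in\nn$ with $f\OL\subseteq R$. Then $\Rb$ is a Dedekind domain that is finite over $R$, and $f\Rb\subseteq R$. It follows that $R/bR$ is finite for every $b\in\nn$, and that $R^\times=R\cap\Rb^\times$ has finite index in $\Rb^\times$.

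Let $\Sigma$ consist of the archimedean places and the places $v$ with $|\alpha_j|_v\ne1$ for some $j$. Let $P\subseteq\Sigma$ be the set of real embeddings under which every $\alpha_j$ is positive. We write $L_+$ for the group of $z\in L^\times$ with $\sigma(z)>0$ for all $\sigma\in P$, and we set
\[
z^w:=\prod_{\sigma\in P}\sigma(z)^{w_\sigma}\qquad(z\in L_+,\ w\in\rr^P).
\]
A monomial $m$ is \emph{small} if $\sigma(m)<1$ for all $\sigma\in P$. So $S$ is contracting exactly when $P\ne\emptyset$ and a small monomial exists.

Assume that $P\ne\emptyset$. Ville's theorem of the alternative, applied to the matrix $(\log\sigma(\alpha_j))$, gives the following.
\begin{itemize}
\item[(V)] If no monomial in the generators $(\alpha_j)_{j\in J}$ is small, then there is $w\in\rr_{\ge0}^P$ with $\sum w_\sigma=1$ and $\alpha_j^w\ge1$ for all $j\in J$.
\end{itemize}
For each place $v$, define the (possibly empty) polyhedron
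\[
W_v:=\big\{w\in\rr_{\ge0}^P:|\alpha_j|_v\le\alpha_j^w\text{ for all }j\big\}.
\]
We call $(v,w)$ \emph{admissible} if $w\in W_v$. Such a pair is \emph{trivial} if $v$ is finite and $w=0$, or if $v\in P$ and $w$ is the standard basis vector $\delta_v$.

\begin{lemma}\label{lem:holder}
Let $s=m_1+\dots+m_n$ be a sum of $n\ge1$ monomials.
\begin{enumerate}
\item If $w\in\rr_{\ge0}^P$ and $\sum w_\sigma\ge1$ then $\sum_im_i^w\le s^w$.
\item If $(v,w)$ is admissible then $|s|_v\le s^w$. The inequality is strict if $(v,w)$ is nontrivial, $n\ge2$, and the quotients $m_i/m_1$ generate $L$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Put $\theta:=\sum w_\sigma$ and $x_{i\sigma}:=\sigma(m_i/s)\in(0,1]$. The weighted AM--GM inequality gives
\begin{equation}\label{eq:amgm}
\sum_i\prod_\sigma x_{i\sigma}^{w_\sigma}\le\sum_i\prod_\sigma x_{i\sigma}^{w_\sigma/\theta}\le\sum_i\sum_\sigma\frac{w_\sigma}{\theta}x_{i\sigma}=1.
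\end{equation}

(2) If $v$ is finite then $|s|_v\le\max_im_i^w\le s^w$, and the last inequality is strict when $n\ge2$ and $w\ne0$. Suppose that $v$ is given by an embedding $\iota$. The generator $2$ forces $\theta\ge1$, so $|s|_v\le\sum|m_i|_v\le\sum m_i^w\le s^w$. Assume that $n\ge2$ and equality holds throughout. By~\eqref{eq:amgm}, $\theta=1$ and $x_{i\sigma}$ takes the same value $x_i$ for all $\sigma$ with $w_\sigma>0$. Then $|m_i/s|_v=x_i$, and equality in the triangle inequality gives $\iota(m_i/s)=x_i$. If the $m_i/m_1$ generate $L$, each such $\sigma$ therefore equals $\iota$, and the pair is trivial.
\end{proof}

Now let $S$ be contracting, with a small monomial $\tau$. The inequality $|\tau|_v\le\tau^w$ shows that each $W_v$ is bounded and that $W_v=\{0\}$ for $v\notin\Sigma$. Define homomorphisms $L_+\to\rr$ by
\[
\varphi_{v,w}(z):=\log\frac{z^w}{|z|_v}\qquad\text{and}\qquad\Phi:=\sum_v\ \sum_{w\text{ a vertex of }W_v}\varphi_{v,w}.
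\]
The sum is finite for each $z$. By Lemma~\ref{lem:holder}, we have $0\le\varphi_{v,w}\le\Phi$ on $S^*$ for every admissible pair. In particular, $\Phi$ vanishes on $S^\times$. If $\Rb$ is integral at a finite place $v$ then $0$ is a vertex of $W_v$. Hence, for $s\in S^*$,
\begin{equation}\label{eq:log2}
\Phi(s)<\log2\quad\Longrightarrow\quad s\in R^\times.
\end{equation}
Since $\Phi$ turns products into sums, we also have
\begin{equation}\label{eq:length}
\inf\{\Phi(s):s\in S^*\setminus S^\times\}>0\quad\Longrightarrow\quad S\text{ is a BFS}.
\end{equation}

\section{The Additive Structure}

In this section we show that the inequalities of Lemma~\ref{lem:holder} characterize membership in $S$ up to one fixed factor. Give $V:=L\otimes\rr=\prod_{v\mid\infty}L_v$ the maximum norm. Let $C\subseteq V$ be the convex cone generated by $M$, and let $\Lambda$ be the lattice $f\OL$. The interior $C^\circ$ is nonempty because $M$ spans $V$.

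\begin{lemma}\label{lem:cone}
The following statements hold.
\begin{enumerate}
\item Some $e\in C^\circ$ has $e_\sigma>0$ for $\sigma\in P$ and $e_v=0$ for $v\notin P$.
\item Let $e\in C^\circ$ and $c>0$. For all large $N$, every element of $\Lambda$ within distance $c$ of $Ne$ belongs to $S$.
\end{enumerate}
In particular, $S=R$ if $P=\emptyset$.
\end{lemma}

\begin{proof}
(1) Let $\pi\colon V\to V'$ be the projection onto the factors outside $P$. At each such factor some generator has an image $\zeta\notin\rr_{\ge0}$. As $0$ lies in the convex hull of the powers of $\zeta$, some polynomial with nonnegative real coefficients and constant term $1$ vanishes at $\zeta$. Evaluating these polynomials at the respective generators and multiplying, we find an element of $1+C$ in $\ker\pi$. So $-1\in\pi(C)$. Since the cone $\pi(C)$ is closed under multiplication and spans $V'$, it equals $V'$. Take $e'\in C^\circ$ and $e''\in C$ with $\pi(e'')=-\pi(e')$, and put $e:=e'+e''$. Each $\sigma\in P$ is nonnegative on $C$, and hence positive on $C^\circ$.

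(2) Choose finitely many monomials whose $\zz$-span contains $\Lambda$. We can subtract a small positive multiple of their sum from $e$ and remain in $C$. Thus, $e=\sum a_im_i$, where all $a_i>0$ and the monomials $m_i$ span a lattice $\Lambda'\supseteq\Lambda$. If $z\in\Lambda$ is within distance $c$ of $Ne$, then $z-\sum\lfloor Na_i\rfloor m_i$ lies in a finite subset of $\Lambda'$ that is independent of $N$. So it is an integer combination of the $m_i$ with bounded coefficients, and $z\in S$ for large $N$.

If $P=\emptyset$, we can take $e=0$. Then $-f\in S$, whence $-1\in S$.
\end{proof}

The telescoping polynomial and the rounding step in the next proof are adapted from \cite[Lemma~6.6]{DGLP26}. Taking coefficients in $V$ lets us avoid the approximation theorem used there.

\begin{lemma}\label{lem:box}
Let $S$ be contracting. There are a place $v_0\in\Sigma\setminus P$ and positive numbers $(e_\sigma)_{\sigma\in P}$ such that $S$ contains every $r\in L$ satisfying
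\begin{equation}\label{eq:box}
\begin{aligned}
|\sigma(r)-e_\sigma|&<1&&\text{for }\sigma\in P,\\
|r|_v&<1&&\text{for archimedean }v\notin P\cup\{v_0\},\\
|r|_v&\le|f|_v&&\text{for finite }v\ne v_0.
\end{aligned}
\end{equation}
\end{lemma}

\begin{proof}
Take $e$ from Lemma~\ref{lem:cone}(1), and let $\tau$ be twice a high power of a small monomial. We can arrange that $\tau$ is small, that $|\tau|_v\ne1$ for all archimedean $v$, and that $e(1-\tau)\in C^\circ$. The last is possible because $e$ vanishes outside $P$. By the product formula, $|\tau|_{v_0}>1$ for some $v_0$, necessarily in $\Sigma\setminus P$. Fix $q\in\nn$ with $q\tau\in\OL$.

We show that $Ne$ has the required property for large $N$. Let $r$ satisfy~\eqref{eq:box} with $Ne$ in place of $e$. Then $r/f\in\OL[\tau]$, so $r=G(\tau)$ for some $G\in\Lambda[x]$. Write $r-Ne=z'+z''$ in $V$, where $z'$ is supported on the places with $|\tau|_v<1$ and $z''$ on those with $|\tau|_v>1$. Then $\|z'\|<1$, and we can choose a positive integer $n\ge\deg G$ with $\|z''\tau^{-n}\|<1$. The polynomial
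\[
F(x):=Ne(1-\tau)(1+x+\dots+x^{n-1})+Nex^n+z'+z''\tau^{-n}x^n\in V[x]
\]
satisfies $F(\tau)=r$. Hence $F-G=(qx-q\tau)Q$ for some $Q\in V[x]$ of degree less than $n$. Round each coefficient of $Q$ to a nearest point of $\Lambda$ to obtain $\widetilde Q$, and set
\[
\widetilde F:=G+(qx-q\tau)\widetilde Q\in\Lambda[x].
\]
Then $\widetilde F(\tau)=r$ and $\deg\widetilde F\le n$. The coefficients of $\widetilde F-F=(qx-q\tau)(\widetilde Q-Q)$ are bounded independently of $N$, $r$, and $n$. So each of the $n+1$ coefficients of $\widetilde F$ lies within a fixed distance of $Ne(1-\tau)$ or of $Ne$. For large $N$, they all belong to $S$ by Lemma~\ref{lem:cone}(2), and therefore $r\in S$.
\end{proof}

\begin{theorem}\label{thm:conductor}
Let $S$ be contracting, and set
\[
\Sh:=\{z\in L_+:|z|_v\le z^w\text{ for every admissible pair }(v,w)\}.
\]
Then $h\Sh\subseteq S$ for some $h\in S^*$. Moreover, $L_+$ is the quotient group of $S^*$, and $\Sh$ is the complete integral closure of $S^*$.
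\end{theorem}

\begin{proof}
Let $\mathbf A$ be the restricted product of the $L_v$ with $v\ne v_0$. The conditions~\eqref{eq:box} define an open set $\Omega\subseteq\mathbf A$ with $L\cap\Omega\subseteq S$. It contains the point $e$ with coordinates $e_\sigma$ on $P$ and $0$ elsewhere.

\smallskip
\noindent\textsc{Step 1: The quotient group.} Suppose that $z\in L_+$ satisfies $|\sigma(z)-1|e_\sigma<1$ for all $\sigma\in P$. The open set $\Omega\cap z^{-1}\Omega$ contains $e$, so it contains some $r\in L_+$ by strong approximation. Then $z=(zr)/r$ is a quotient of elements of $S^*$. Such elements $z$ generate $L_+$, because $L_+$ is dense in the connected group $\rr_{>0}^P$.

\smallskip
\noindent\textsc{Step 2: One monomial for each place.} We claim that there is $c\ge1$ such that, for all $z\in\Sh$ and $v\in\Sigma$, some monomial $m_v$ satisfies
\begin{equation}\label{eq:mv}
|z|_v\le c|m_v|_v\qquad\text{and}\qquad\sigma(m_v)\le c\,\sigma(z)\quad\text{for all }\sigma\in P.
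\end{equation}
Consider the problem of maximizing $\sum_ja_j\log|\alpha_j|_v$ over real $a_j\ge0$, subject to $\sum_ja_j\log\sigma(\alpha_j)\le\log\sigma(z)$ for $\sigma\in P$. It is feasible because a small monomial exists. The dual problem is to minimize $\log z^w$ over $w\in W_v$. By linear programming duality, the first problem is either unbounded or has a maximum that is at least $\log|z|_v$. Choose a feasible point with value at least $\log|z|_v$, and put $m_v:=\prod_j\alpha_j^{\lfloor a_j\rfloor}$. This proves the claim with $\log c=\max_{u\in\Sigma}\sum_j\big|\log|\alpha_j|_u\big|$.

\smallskip
\noindent\textsc{Step 3: Finitely many multipliers.} Let $Y:=[c^{-1},c|\Sigma|]^P$. For each $y\in Y$, strong approximation provides $b\in L_+$ such that
\begin{equation}\label{eq:b}
\begin{aligned}
|\sigma(b)/y_\sigma-e_\sigma|&<1&&\text{for }\sigma\in P,\\
c|b|_u&<\min\{1,|f|_u\}&&\text{for }u\in\Sigma\setminus(P\cup\{v_0\}),\\
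|b|_u&\le|f|_u&&\text{for }u\notin\Sigma.
\end{aligned}
\end{equation}
The same $b$ works in a neighborhood of $y$. By compactness, a finite set $B\subseteq L_+$ contains a suitable $b$ for every $y\in Y$.

Fix $z\in\Sh$ and monomials $m_v$ as in~\eqref{eq:mv}. The numbers $y_\sigma:=\sum_{v\in\Sigma}\sigma(m_v/z)$ define a point of $Y$, the lower bound coming from the term $v=\sigma$. Choose a corresponding $b\in B$. For $v\in\Sigma$, define $r_v=(r_{v,u})_u\in\mathbf A$ as follows.
\begin{itemize}
\item At $u=\sigma\in P$, put $r_{v,u}:=\sigma(b)/y_\sigma$ for every $v$.
\item At $u\in\Sigma\setminus(P\cup\{v_0\})$, put $r_{u,u}:=bz/m_u$ and $r_{v,u}:=0$ for $v\ne u$.
\item At $u\notin\Sigma$, put $r_{v_0,u}:=bz/m_{v_0}$ and $r_{v,u}:=0$ for $v\ne v_0$.
\end{itemize}
By~\eqref{eq:mv}, \eqref{eq:b}, and the inequality $|z|_u\le1$ for $u\notin\Sigma$, every $r_v$ lies in $\Omega$. By construction,
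\[
\sum_{v\in\Sigma}m_vr_v=bz\quad\text{in }\mathbf A.
\]
Replace each $r_v$ with $v\ne v_0$ by a nearby element of $L$, and solve this equation for $r_{v_0}$. As $\Omega$ is open, close enough approximations give a solution in $L\cap\Omega\subseteq S$. Hence $bz\in S$.

By Step~1, there is $h\in S^*$ with $h/b\in S$ for all $b\in B$. Then $h\Sh\subseteq S$. In particular, $hz^n\in S$ for all $z\in\Sh$ and $n\in\nn$. Conversely, if $z\in L_+$ and some $s\in S^*$ satisfies $sz^n\in S$ for all $n$, then $\varphi_{v,w}(s)+n\varphi_{v,w}(z)\ge0$ for all $n$ and all admissible pairs, so $z\in\Sh$.
\end{proof}

For contracting $S$, let $U$ be the group of $\Sigma$-units in $L_+$. For $u\in U$, let $\|u\|_S$ be the maximum of $|\varphi_{v,w}(u)|$ over the finitely many pairs with $v\in\Sigma$ and $w$ a vertex of $W_v$.

\begin{cor}\label{cor:ball}
If $S$ is contracting then there is $x_0\in S^*$ such that $x_0u\in S$ for all $u\in U$ with $\|u\|_S\le1$.
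\end{cor}

\begin{proof}
Among the finitely many maps $\varphi_{v,w}$ just mentioned, those that vanish on $S^*$ vanish on its quotient group $L_+$. Taking a product, we find $s\in S^*$ at which all the others are at least $1$. Then $su\in\Sh$ whenever $\|u\|_S\le1$, so we can take $x_0:=hs$.
\end{proof}

\section{The Group of Units}

If $P=\emptyset$ then $S^\times=R^\times$ has finite index in $\Rb^\times$, whose rank is given by Dirichlet's theorem. So we assume in this section that $P\ne\emptyset$. Then $S^\times$ is a torsion-free subgroup of $\Rb^\times$, and thus free abelian of finite rank.

We say that $S$ is a \emph{Perron semidomain} if it is contracting and all its admissible pairs are trivial. Recall that a \emph{Perron number} is a real algebraic integer greater than $1$ that exceeds the moduli of its other conjugates. For $\alpha>0$, the semidomain $S_\alpha$ is Perron exactly when $\alpha^{-1}$ is a Perron number with no other positive conjugate. Indeed, suppose that all positive conjugates of $\alpha$ are less than $1$. Then a nontrivial pair exists precisely when $|\alpha|_v<1$ for some finite $v$, or $|\alpha|_v\le\sigma(\alpha)$ for some $\sigma\in P$ and archimedean $v\ne\sigma$. For one generator, the next lemma is due to Chen, Gotti, Lu, and Yao~\cite{CGLY26}.

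\begin{lemma}\label{lem:perron}
If $S$ is a Perron semidomain then $S^*=R\cap L_+$.
\end{lemma}

\begin{proof}
Here $\Sh=\Rb\cap L_+$. Each maximal ideal of $R$ lies below a finite place $v$ with $|\alpha_j|_v\le1$ for all $j$. Some small monomial is a unit at $v$: otherwise (V), applied to the generators with $|\alpha_j|_v=1$, would give $w\ne0$ with $\varepsilon w\in W_v$ for small $\varepsilon>0$. Hence finitely many small monomials $\tau_i$ generate the unit ideal of $R$, and so do their $N$th powers for each $N$.

Take $h$ from Theorem~\ref{thm:conductor} and a positive integer $b\in hR$. Fix representatives in $S$ for the finite ring $R/bR$. Given $z\in R\cap L_+$, we can write $z\equiv s:=\sum a_i\tau_i^N\pmod{bR}$ with the $a_i$ among these representatives. For large $N$ we have $z-s\in bR\cap L_+\subseteq h\Sh\subseteq S$, and so $z\in S$.
\end{proof}

For a subfield $K\subseteq L$, the monoid $M\cap K$ is finitely generated by Gordan's lemma. Put $S_K:=\nn_0[M\cap K]$ and $R_K:=\zz[M\cap K]$. We call $K$ a \emph{Perron subfield} if $K=\qq(M\cap K)$ and $S_K$ is a Perron semidomain.

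For a coset $\xi\in L^\times/K^\times$, let $I_\xi$ be the $R_K$-module spanned by $M\cap\xi$, and set
\[
\Gamma_K:=\{\xi\in L^\times/K^\times:I_\xi I_{\xi^{-1}}=R_K\}.
\]
Since $I_\xi I_{\xi'}\subseteq I_{\xi\xi'}$, this is a group. It is finitely generated because each of its elements contains a monomial.

\begin{theorem}\label{thm:units}
Assume that $P\ne\emptyset$.
\begin{enumerate}
\item If $1$ is an additive atom of $S$ then there is no Perron subfield, and $S^\times=M^\times$.
\item Otherwise there is a largest Perron subfield $K$, and
\[
\rank S^\times=r_1+r_2+s_K-1+\rank\Gamma_K.
\]
Here $(r_1,r_2)$ is the signature of $K$, and $s_K$ is the number of finite places of $K$ at which some element of $M\cap K$ is not integral.
\end{enumerate}
\end{theorem}

\begin{proof}
The set $E:=\{m\in M:1-m\in S\}$ is a monoid, and $E=\{1\}$ exactly when $1$ is an additive atom. Put $K:=\qq(E)$. Any Perron subfield is generated by its own small monomials, which lie in $E\setminus\{1\}$ by Lemma~\ref{lem:perron}. So it is contained in $K$, and none exists if $E=\{1\}$. For $u\in S^\times$, write $u$ and $u^{-1}$ as sums of monomials:
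\begin{equation}\label{eq:unit}
u=\sum_im_i,\qquad u^{-1}=\sum_jm_j',\qquad\text{so that all }m_im_j'\in E.
\end{equation}
If $E=\{1\}$ then both sums have a single term, which proves~(1).

Suppose that $E\ne\{1\}$. Choose a nonempty finite subset of $E\setminus\{1\}$ generating $K$. Each of its elements occurs in a decomposition of $1$ as a sum of at least two elements of $E$. The quotients of the terms of such a decomposition generate the same field as the terms, since the terms add up to $1$. Multiplying these decompositions, we write $1$ as a sum of at least two elements of $E$ whose quotients generate $K$. These elements are small for $S_K$, so $S_K$ is contracting. As $|1|_v=1^w$, Lemma~\ref{lem:holder}(2) shows that all admissible pairs of $S_K$ are trivial. Thus, $K$ is the largest Perron subfield.

In~\eqref{eq:unit}, all the $m_i$ lie in the coset $\xi=uK^\times$ and all the $m'_j$ in $\xi^{-1}$. So $u\mapsto uK^\times$ is a homomorphism $S^\times\to\Gamma_K$ with kernel $S_K^\times$. By Lemma~\ref{lem:perron}, this kernel has finite index in $R_K^\times$, so its rank is $r_1+r_2+s_K-1$. It remains to show that the cokernel is torsion.

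Let $\xi\in\Gamma_K$ and $m\in M\cap\xi$. The fractional ideal $m^{-1}I_\xi$ is invertible, and the Picard group of $R_K$ is finite by the conductor exact sequence \cite[Chapter~I, \S12]{Neu99}. Hence $I_\xi^n=uR_K$ and $I_{\xi^{-1}}^n=u^{-1}R_K$ for some $n\in\nn$ and $u\in\xi^n$. Write $u^2=\sum_jb_j\mu_j$, where $b_j\in R_K$, $\mu_j\in M\cap\xi^{2n}$, and $\mu_1=m^{2n}$. Choose $d\in\nn$ with $d\mu_j/\mu_1\in R_K$ for all $j$.

Let $P_K$ be the set of positive embeddings of $S_K$. The group $dR_K$ is dense in $\rr^{P_K}$, since it contains a lattice of $K\otimes\rr$ and is stable under multiplication by a small monomial. We may therefore change each $b_j$ with $j\ge2$ modulo $dR_K$ to make it positive and arbitrarily small on $P_K$, compensating by a change of $b_1$ within $R_K$. Then $b_1$ is close on $P_K$ to the square $(u/m^n)^2$, so it is positive there too. Lemma~\ref{lem:perron} now gives $u^2\in S$. Likewise $u^{-2}\in S$, so $\xi^{2n}$ is in the image of $S^\times$.
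\end{proof}

\section{Atomicity}

For one generator, a nontrivial unit makes the additive structure explicit enough to decide atomicity.

\begin{theorem}\label{thm:atomic}
Let $\alpha$ be an algebraic number such that $S_\alpha^\times$ is nontrivial. The following conditions are equivalent.
\begin{enumerate}
\item[(a)] $S_\alpha$ is a BFS.
\item[(b)] $S_\alpha$ satisfies the ACCP.
\item[(c)] $S_\alpha$ is atomic.
\item[(d)] $S_\alpha$ is Furstenberg.
\end{enumerate}
\end{theorem}

\begin{proof}
Only (d) $\Rightarrow$ (a) needs proof. By Proposition~\ref{prop:noncontracting} below, which does not depend on this section, we may assume that $S:=S_\alpha$ is contracting. After conjugating, $0<\alpha<1$. If $M^\times$ is nontrivial then $2^a\alpha^b=1$ with $a\ge1$ and $b\ge0$, so $1$ is not an additive atom. If $M^\times$ is trivial, Theorem~\ref{thm:units}(1) gives the same conclusion. Hence there is a Perron subfield $K$.

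We have $S_K=S_\eta$, where $\eta=\alpha^g$ and $g\ge1$ is least with $\alpha^g\in K$. Thus, $\eta^{-1}$ is a Perron number with no other positive conjugate, and $S_\eta=\zz[\eta]\cap\rr_{\ge0}$. As $\eta^{-1}$ is integral, it lies in $\zz[\eta]$, and so $\alpha\in S^\times$. The polynomial $x^g-\eta$ is irreducible over $K$, because a monic factor of degree $j$ has constant term $\pm\alpha^j$. Therefore
\[
R=\bigoplus_{i=0}^{g-1}\zz[\eta]\alpha^i,\qquad S=\bigoplus_{i=0}^{g-1}S_\eta\alpha^i.
\]
For $t=\sum_{i<g}t_i\alpha^i\in L$ with $t_i\in K$, and for $\zeta^g=1$, let $t^{(\zeta)}:=\sum t_i\zeta^i\alpha^i$ be the corresponding conjugate. Then
\begin{equation}\label{eq:fourier}
g\,t_i\alpha^i=\sum_{\zeta^g=1}\zeta^{-i}t^{(\zeta)}.
\end{equation}
The set $P$ is a singleton. We have $W_v=\{1\}$ at the places $t\mapsto t^{(\zeta)}$, while $W_v=\emptyset$ at the other archimedean places and $W_v\subseteq\{0\}$ at finite places. So, for $t\in S\cap R^\times$, the number $\Phi(t)$ is the sum of $\log(t/|t^{(\zeta)}|)$ over the roots $\zeta$, taken up to complex conjugation. Such a $t$ is a unit of $S$ if and only if exactly one $t_i$ is nonzero.

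Call a sequence in $(S\cap R^\times)\setminus S^\times$ \emph{concentrated} if $t_0/t\to1$ along it. In that case $t^{(\zeta)}/t\to1$ for all $\zeta$. Any sequence of nonunits with $\Phi(t)\to0$ becomes concentrated after we discard finitely many terms and multiply by powers of $\alpha$. Indeed, \eqref{eq:log2} applies, and $|t^{(\zeta)}|/t\to1$ for a primitive $\zeta$ forces $\max_it_i\alpha^i/t\to1$.

Suppose that $S$ is Furstenberg but not a BFS. By~\eqref{eq:length}, a concentrated sequence exists. Let $d$ be the largest divisor of $g$ such that $S_{\alpha^d}$ contains one, say $\mathcal T$. Then $d<g$. Choose an atom dividing each term of $\mathcal T$. The values of $\Phi$ at these atoms tend to $0$. As there is no cancellation in products, the nonzero coordinates of each atom have indices in one residue class modulo $d$. After normalizing as above, we obtain a concentrated sequence $\mathcal A$ of atoms of $S$ lying in $S_{\alpha^d}$.

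Each term $a$ of $\mathcal A$ has $a_i=0$ for some multiple $i<g$ of $d$. To see this, note that $a/t\in R\cap K(\alpha^d)$ for $t$ in $\mathcal T$, and that $t\cdot(a/t)_i\to a_i$ along $\mathcal T$ by~\eqref{eq:fourier}. If all $g/d\ge2$ of these coordinates $a_i$ were positive, then $a/t$ would eventually be a nonunit of $S$, and $a$ would not be an atom.

Passing to a subsequence of $\mathcal A$, we may fix $i$. Let $Z\ni1$ be a set of representatives of the $g$th roots of unity modulo the $d$th roots of unity. By~\eqref{eq:fourier},
\[
\sum_{\zeta\in Z}\zeta^{-i}a^{(\zeta)}=0.
\]
Partition this sum into minimal vanishing subsums. On a further subsequence, the subsum containing the term $a^{(1)}=a$ has a fixed index set, which contains some $\zeta$ with $\zeta^d\ne1$. The conjugates of the elements of $R^\times$ lie in a finitely generated group, so $a^{(\zeta)}/a$ takes finitely many values by Theorem~\ref{thm:ESS}. It tends to $1$, so it eventually equals $1$. Since all $a_j\ge0$, this forces $\zeta^j=1$ whenever $a_j\ne0$. We obtain a concentrated sequence in $S_{\alpha^{d'}}$, where $d'>d$ is the least common multiple of $d$ and the order of $\zeta$. This contradicts the choice of $d$.
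\end{proof}

\begin{example}
Let $\alpha=1/\sqrt{63}$, so that $R=\zz[1/21,\sqrt7]$. For a positive $u\in R^\times$ with conjugate $u'$, we have $\Phi(u)=\log(u/|u'|)$, and $u\in S_\alpha$ exactly when $\Phi(u)\ge0$. For $u=8+3\sqrt7$, the quotient $u/|u'|$ is an algebraic unit greater than $1$. For $u=2+\sqrt7$, it has nonzero valuation at the primes above $3$. These two values of $\Phi$ therefore generate a dense subgroup of $\rr$. Hence $S_\alpha$ has nonunits with arbitrarily small $\Phi$, and $8+3\sqrt7$ is divisible by arbitrarily high powers of nonunits. By Theorem~\ref{thm:atomic}, $S_\alpha$ is not atomic.
\end{example}

\section{The Bounded and Finite Factorization Properties}

The Main Theorem is the combination of Proposition~\ref{prop:noncontracting} with Theorems~\ref{thm:FF} and~\ref{thm:BF}.

\subsection{The Finite Factorization Property}

For one generator, the next result is \cite[Proposition~6.5]{DGLP26}. The use of unit equations to count additive representations follows~\cite{CGY26}.

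\begin{prop}\label{prop:noncontracting}
If $S$ is not contracting then $S$ is an FFS.
\end{prop}

\begin{proof}
If $P=\emptyset$ then $S=R$. A nonzero element lies in finitely many ideals of the Dedekind domain $\Rb$, and $\Rb^\times/R^\times$ is finite, so the conclusion follows.

Otherwise (V) gives $w\in\rr_{\ge0}^P$ with $\sum w_\sigma=1$ and $m^w\ge1$ for all $m\in M$. Fix $x\in S^*$. By Lemma~\ref{lem:holder}(1), any representation of $x$ as a sum of monomials has at most $x^w$ terms. No subsum vanishes, so there are finitely many representations by Theorem~\ref{thm:ESS}. If $x=yz$ with $y=\sum m_i$ and $z=\sum m_j'$, then $\sum m_im_j'$ is one of them. Hence $ym_1'$ and $m_1m_1'$ lie in finite sets depending only on $x$. As $M$ is finitely generated, the divisor $m_1'$ of $m_1m'_1$ lies in finitely many classes modulo $M^\times$. The same is then true of $y$.
\end{proof}

For contracting $S$, put $\kappa(S):=\dim\mathcal K$, where
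\begin{equation}\label{eq:kernel}
\mathcal K:=\Big\{\xi\in H:\xi_v=\sum_{\sigma\in P}w_\sigma\xi_\sigma\text{ for all }v\in\Sigma\text{ and all vertices }w\text{ of }W_v\Big\}.
\end{equation}
With Corollary~\ref{cor:ball} available, we can follow the lattice argument of \cite[Theorem~6.9]{DGLP26}.

\begin{theorem}\label{thm:FF}
Let $S$ be contracting. Then $\rank S^\times\le\kappa(S)$, and equality holds if and only if $S$ is an FFS.
\end{theorem}

\begin{proof}
The logarithmic map identifies $U$ with a full lattice in $H$, and $\|\cdot\|_S$ extends to a seminorm on $H$ with kernel $\mathcal K$. The group $S^\times$ lies in $U\cap\mathcal K$. So its real span $\mathcal K_0$ is a subspace of $\mathcal K$ of dimension $\rank S^\times$.

Suppose that $\mathcal K_0=\mathcal K$, and fix $x\in S^*$. Every divisor $y$ of $x$ satisfies $0\le\varphi_{v,w}(y)\le\varphi_{v,w}(x)$ for all admissible pairs. The pairs with $v\notin\Sigma$ confine $y$ to finitely many cosets $y_0U$, and the other pairs bound $\|y/y_0\|_S$. A ball for $\|\cdot\|_S$ is contained in the sum of a compact set and $\mathcal K$. Since $S^\times$ is a full lattice in $\mathcal K$, such a ball contains finitely many points of $U$ modulo $S^\times$. Hence $S$ is an FFS.

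Now suppose that there is $\xi\in\mathcal K\setminus\mathcal K_0$. Fix a bounded neighborhood $B$ of $0$ in $H$ on which $\|\cdot\|_S\le1$. As $H/U$ is compact, for infinitely many $n\in\nn$ the set $n\xi+B$ contains some $u_n\in U$. These elements satisfy $\|u_n\|_S\le1$ and are unbounded modulo $\mathcal K_0$. By Corollary~\ref{cor:ball}, the equalities $x_0^2=(x_0u_n)(x_0u_n^{-1})$ give infinitely many nonassociate divisors of $x_0^2$.
\end{proof}

\begin{example}
Let $S=\nn_0[a/b,b/a]$ with coprime integers $1<a<b$. Then $W_\infty=\{1\}$. For a prime $p$, the set $W_p$ is a single positive number if $p\mid a$, and it is empty if $p\mid b$. So $\kappa(S)$ is the number of prime divisors of $b$. There is no Perron subfield, whence $S^\times=M^\times$ is generated by $a/b$. Thus, $S$ is an FFS if and only if $b$ is a prime power.
\end{example}

\subsection{The Bounded Factorization Property}

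Condition~(c) below extends the limit-point criterion given in~\cite{DGZ26} for one rational generator.

\begin{theorem}\label{thm:BF}
For contracting $S$, the following conditions are equivalent.
\begin{enumerate}
\item[(a)] $S$ is a BFS.
\item[(b)] $S$ satisfies the ACCP.
\item[(c)] $\inf\{\Phi(s):s\in S^*\setminus S^\times\}>0$.
\end{enumerate}
\end{theorem}

\begin{proof}
The implication (a) $\Rightarrow$ (b) always holds, and (c) $\Rightarrow$ (a) is~\eqref{eq:length}. If (c) fails, choose nonunits $t_1,t_2,\dots$ with $\sum\Phi(t_n)<\log2$. They lie in $U$ by~\eqref{eq:log2}, and $\|(t_1\cdots t_n)^{-1}\|_S\le1$ for all $n$. By Corollary~\ref{cor:ball}, every $x_n:=x_0/(t_1\cdots t_n)$ belongs to $S$. Since $x_{n-1}=t_nx_n$, the ideals $x_nS$ form a strictly ascending chain.
\end{proof}

The next two examples show that part~(1) of the Main Theorem fails if we replace BF by FF, or if we drop finite generation.

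\begin{example}\label{ex:BFnotFF}
Let $\beta$ be a totally positive algebraic integer of degree at least $2$ that is not a unit. Choose a prime $p$ that splits completely in $\qq(\beta)$, exceeds all conjugates of $\beta$, and does not divide its norm. Put $\alpha:=\beta/p$; for instance, $\alpha=(2+\sqrt2)/7$. We claim that $S_\alpha$ is a BFS but not an FFS.

Fix a finite place $v$ dividing $\beta$. Then $W_v$ is the simplex with vertices $0$ and $\theta_\sigma\delta_\sigma$, where $\theta_\sigma:=\log|\alpha|_v/\log\sigma(\alpha)>0$. Suppose that $s\in S_\alpha^*\setminus\{1\}$ and $\Phi(s)<\log2$. Then $s\in R^\times$, so $|s|_v=1$ and the norm of $s$ is an integral power of $p$. Any polynomial in $\nn_0[x]$ representing $s$ thus has a nonzero constant term. So all conjugates of $s$ exceed $1$, the norm of $s$ is at least $p$, and
\[
\Phi(s)\ge\sum_\sigma\theta_\sigma\log\sigma(s)\ge(\min_\sigma\theta_\sigma)\log p.
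\]
Hence $S_\alpha$ is a BFS with trivial unit group. On the other hand, $W_u=\emptyset$ at each of the two or more places $u$ above $p$. So $\kappa(S_\alpha)\ge1$, and $S_\alpha$ is not an FFS.
\end{example}

\begin{example}\label{ex:notfg}
Choose odd primes $q_1<p_1<q_2<p_2<\cdots$ such that $t_n:=p_n/q_n$ satisfies $t_n^n<\sqrt2$. Let $N_n$ be the monoid generated by $t_i$ and $2t_i^{-i}$ for $i\le n$. These generators exceed $1$, so $\nn_0[N_n]$ has finitely many elements below any bound. We may therefore require that $q_{n+1}$ exceed the numerators and denominators of all its elements up to $n^2$. Put $N:=\bigcup N_n$ and $T:=\nn_0[N]\subseteq\qq$. Since $T^\times$ is trivial and $2=(2t_n^{-n})t_n^n$, the semidomain $T$ is not a BFS. We show that it satisfies the ACCP.

Each $m\in N_{n+1}$ has the form $ct_{n+1}^e$ with $e\in\zz$, $c\in N_n$, and $c\le m^2$. Suppose that $x\le n$ is a sum of elements of $N_{n+1}$, not all in $N_n$. Then $x=\sum_ec_et_{n+1}^e$, where $c_e\in\nn_0[N_n]\cap[0,n^2]$ and $c_e\ne0$ for some $e\ne0$. So $p_{n+1}$ or $q_{n+1}$ divides the denominator of $x$. It follows that each $x\in T$ has finitely many representations as a sum of elements of $N$.

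Elements of $T^*\setminus N$ are at least $2$. A failure of the ACCP would thus give $x\in T^*$ and $m_1,m_2,\ldots\in N\setminus\{1\}$ whose partial products all divide $x$. By the previous paragraph, they all divide one monomial $m$ in $N$. Write $m/(m_1\cdots m_j)=2^b\prod t_i^{e_i}$. As $j$ grows, $b$ is eventually constant, and from then on each step lowers some $e_i$ and raises none. But at most $b$ of the $e_i$ are negative, and $e_i\ge-ib$. So the process stops, a contradiction.
\end{example}

We finish by expressing condition~(c) in terms of $\alpha$ when $S=S_\alpha$ and the minimal polynomial of $\alpha$ is \emph{simple}, that is, not a polynomial in $x^n$ for any $n\ge2$. Ferguson~\cite{Fer97} proved that an irreducible integer polynomial with $n$ roots on a circle centered at $0$, at least one of them real, is a polynomial in $x^n$. So no other conjugate has the same modulus as a given positive conjugate of $\alpha$.

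By Proposition~\ref{prop:noncontracting}, we may assume that $\alpha\in(0,1)$ has no larger positive conjugate. If $\alpha^{-1}$ is a Perron number then $S_\alpha$ is an FFS \cite[Theorem~6.9]{DGLP26}. Let $D$ be the set of archimedean places with $|\alpha|_v\le\alpha$, and put $V_D:=\prod_{v\in D}L_v$. Let $\mathfrak g\subseteq V_D$ be the Lie algebra of the closure of $\zz[\alpha]^\times$ in $V_D^\times$.

\begin{theorem}\label{thm:simple}
Let $\alpha\in(0,1)$ be algebraic, with a simple minimal polynomial and no larger positive conjugate, and assume that $\alpha^{-1}$ is not a Perron number. Then $S_\alpha$ is a BFS if and only if some real linear form $\ell$ on $V_D$ vanishes on $\mathfrak g$ and satisfies $\ell(\alpha^n)>0$ for all large $n$.
\end{theorem}

\begin{proof}
Note that $W_v=\emptyset$ unless $v\in D$, or $v$ is finite and $|\alpha|_v\le1$. As $\alpha^{-1}$ is not Perron, there is a finite $v$ with $|\alpha|_v<1$ or an archimedean $v$ with $|\alpha|_v<\alpha$. In both cases $W_v$ contains two distinct multiples of $\delta_{\mathrm{id}}$. Subtracting the corresponding maps $\varphi_{v,w}$, we find $c>0$ with
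\begin{equation}\label{eq:logt}
|\log t|\le c\,\Phi(t)\qquad\text{for all }t\in S_\alpha^*.
\end{equation}

Suppose that $\ell$ exists. Write $\ell(\alpha^n)=\sum_\zeta c_\zeta\zeta^n$, summing over the conjugates of $\alpha$, and let $\rho$ be the largest $|\zeta|$ with $c_\zeta\ne0$. The sequence $\ell(\alpha^n)/\rho^n$ is bounded and eventually positive, and its square has positive mean $\sum_{|\zeta|=\rho}|c_\zeta|^2$. So its own mean is positive. Hence $\rho=\sigma(\alpha)$ for some $\sigma\in P$, and $c_\rho>0$. By Ferguson's theorem, $\ell(\alpha^n)\sim c_\rho\rho^n$.

If $S_\alpha$ were not a BFS, there would be nonunits $t\in R^\times$ with $\Phi(t)\to0$. By~\eqref{eq:logt}, we have $t\to1$ and $\Phi(\alpha)>0$. So eventually $\alpha$ does not divide $t$, and $t=1+y$ with $y\in S_\alpha^*$ and $y\to0$. The exponents occurring in $y$ tend to infinity, and $|y|_v\le\sigma(y)$ at every place on which $\ell$ depends. Taking logarithms coordinatewise, we get
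\[
\ell(\log t)=\ell(y)+O(\sigma(y)^2)=(c_\rho+o(1))\sigma(y)>0.
\]
But $t\to1$ in $V_D$, so $\log t\in\mathfrak g$ eventually, a contradiction.

Conversely, suppose that no such $\ell$ exists. For each $\sigma\in P$, some $\xi^\sigma\in\mathfrak g$ has coordinate $1$ at $\sigma$ and coordinate $0$ at all $v$ with $|\alpha|_v<\sigma(\alpha)$. Otherwise the coordinate at $\sigma$ would agree on $\mathfrak g$ with a linear form in those other coordinates, and their difference would be a suitable $\ell$. Fix $a\in\nn$ with $s:=\alpha^a+\alpha^{a+1}<1$, and put
\[
y_N:=\exp\Big(\sum_{\sigma\in P}\sigma(s)^N\xi^\sigma\Big)-1\in V_D.
\]
As $N\to\infty$, the coordinate of $y_N$ at $\sigma\in P$ is asymptotic to $\sigma(s)^N$. For any $v\in D$, we have $|y_N|_v=O(\sum\sigma(s)^N)$, where the sum is over the $\sigma\in P$ with $\sigma(\alpha)\le|\alpha|_v$. If $(v,w)$ is admissible and nontrivial, then so is $(\sigma,w)$ for each such $\sigma$, and Lemma~\ref{lem:holder}(2) gives $\sigma(s)<s^w$. Thus, $|y_N|_v=o(y_N^w)$.

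Take $h$ from Theorem~\ref{thm:conductor} and fix a large $N$. Then $y_N/h$ is positive on $P$, and $|y_N/h|_v<(y_N/h)^w$ whenever $v\in D$, $w$ is a vertex of $W_v$, and the pair is nontrivial. Hence there is $b\in\nn$ such that $y/h\in\Sh$ for every $y\in bR$ close enough to $y_N$ in $V_D$; divisibility by $b$ ensures the inequalities at the finite places. The units of $R$ congruent to $1$ modulo $bR$ have finite index in $R^\times$, so their closure contains $\exp\mathfrak g$. We can thus choose such a unit $u_N=1+y$ with $y\in S_\alpha^*$ and $y$ within $1/N$ of $y_N$.

Now $u_N\in S_\alpha$ and $u_N>1$, so $u_N$ is a nonunit of $S_\alpha$ by~\eqref{eq:logt}. Since $u_N\in R^\times$ and $u_N\to1$ in $V_D$, we have $\Phi(u_N)\to0$. By Theorem~\ref{thm:BF}, $S_\alpha$ is not a BFS.
\end{proof}

Three matters remain unsettled. We do not know whether the ACCP implies the BF property for finitely generated semidomains with transcendental generators. We do not know whether Theorem~\ref{thm:atomic} holds when $S_\alpha^\times$ is trivial; partial results for rational $\alpha$ appear in~\cite{GKKW26}. Finally, Theorem~\ref{thm:simple} covers only simple minimal polynomials and does not compute $\mathfrak g$, which in general leads to open questions on logarithms of algebraic numbers~\cite{Wal94}.

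\begin{thebibliography}{99}

\bibitem{AAZ90} D.~D. Anderson, D.~F. Anderson, and M. Zafrullah, \emph{Factorization in integral domains}, J. Pure Appl. Algebra \textbf{69} (1990) 1--19.

\bibitem{CF19} F. Campanini and A. Facchini, \emph{Factorizations of polynomials with integral non-negative coefficients}, Semigroup Forum \textbf{99} (2019) 317--332.

\bibitem{Cas67} J.~W.~S. Cassels, \emph{Global fields}, in: Algebraic Number Theory (J.~W.~S. Cassels and A. Fr\"ohlich, eds.), Academic Press, 1967.

\bibitem{CGG20} S.~T. Chapman, F. Gotti, and M. Gotti, \emph{Factorization invariants of Puiseux monoids generated by geometric sequences}, Comm. Algebra \textbf{48} (2020) 380--396.

\bibitem{CGLY26} T. Chen, F. Gotti, T. Lu, and A. Yao, \emph{On the additive structure of algebraic valuations of polynomial semirings II}, arXiv:2607.02874.

\bibitem{CGY26} T. Chen, F. Gotti, and A. Yao, \emph{Additive factorizations in finitely generated semidomains}, arXiv:2610.39309.

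\bibitem{CG22} J. Correa-Morris and F. Gotti, \emph{On the additive structure of algebraic valuations of polynomial semirings}, J. Pure Appl. Algebra \textbf{226} (2022) 107104.

\bibitem{DGLP26} J. Dani, F. Gotti, B. Li, and A. Paladiya, \emph{Factorizations in algebraic monogenic semidomains}, arXiv:2609.32138.

\bibitem{DGZ26} A. Deng, F. Gotti, and J. Zeng, \emph{Factorizations in rational monogenic semidomains}, arXiv:2607.10178.

\bibitem{ESS02} J.-H. Evertse, H.~P. Schlickewei, and W.~M. Schmidt, \emph{Linear equations in variables which lie in a multiplicative group}, Ann. of Math. \textbf{155} (2002) 807--836.

\bibitem{Fer97} R. Ferguson, \emph{Irreducible polynomials with many roots of equal modulus}, Acta Arith. \textbf{78} (1997) 221--225.

\bibitem{Fri21} T. Fritz, \emph{A generalization of Strassen's Positivstellensatz}, arXiv:1810.08667.

\bibitem{GH06} A. Geroldinger and F. Halter-Koch, \emph{Non-Unique Factorizations: Algebraic, Combinatorial and Analytic Theory}, Chapman \& Hall/CRC, 2006.

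\bibitem{GKKW26} F. Gotti, K. Karumbu, H.-J. Kim, and V. Wang, \emph{Factorization in rational monogenic semidomains II}, arXiv:2611.38423.

\bibitem{HK92} F. Halter-Koch, \emph{Finiteness theorems for factorizations}, Semigroup Forum \textbf{44} (1992) 112--117.

\bibitem{Neu99} J. Neukirch, \emph{Algebraic Number Theory}, Springer, 1999.

\bibitem{Wal94} M. Waldschmidt, \emph{Densit\'e des points rationnels sur un groupe alg\'ebrique}, Experiment. Math. \textbf{3} (1994) 329--352.

\end{thebibliography}

\end{document}
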